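# Solitary Waves in the Frenkel–Kontorova Lattice with a Smooth Onsite Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly localised travelling waves are shown to exist in the driven, strongly coupled Frenkel–Kontorova lattice for every real analytic onsite potential with two equal nondegenerate wells. The sinusoidal and quartic potentials are included. There are infinitely many such waves at all but finitely many velocities in a range that fills $(0.2172\ldots,1)$ in the continuum limit. Each is a kink-antikink pair labelled by its number of bumps, and the forces converge geometrically to the force that drives a single dislocation. The proof uses a second result: kinks without radiation occur at only finitely many velocities in this range.

## 0 Introduction

The chain of Frenkel and Kontorova [8] is one of the oldest models of slip in a crystal. It already shows the main effect of discreteness: a steadily moving defect resonates with a lattice wave, and normally radiates. Following Sharma [14], we call the wells of the onsite potential phases and distinguish two kinds of travelling wave.

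**Type 1:** The two ends of the chain lie in different phases. This is a dislocation, or kink. For the square well potential, made of two parabolas, it was found in closed form by Atkinson and Cabrera [2]. The work of the external force goes into a wake.

**Type 2:** Both ends lie in the first phase and a finite segment lies in the second. This is a dislocation dipole, or kink-antikink pair.

Sharma [14] discovered that type 2 waves can be solitary, with no oscillation at infinity, because the trailing dislocation can absorb the wake of the leading one. For the square well he obtained one wave for each number of bumps in the second phase. His construction uses the Fourier transform, so it needs the equation to be linear in each phase, and the assumed sign of the profile is checked numerically. The related equilibria are studied in [15].

Much less is known for smooth potentials. Iooss and Kirchgässner [9] constructed small waves with oscillating tails. Buffoni, Schwetlick and Zimmer [5, 6] obtained type 1 waves in the unforced chain for smooth potentials close to the square well, and in [5] also waves with two transitions for the square well itself. Flach, Zolotaryuk and Kladko [7] prescribe a localised profile and design a potential to fit it. Kinks without radiation have been studied by normal forms [10] and by asymptotic and numerical methods [12, 13], which find them at isolated velocities or not at all. Infinite sequences of resonant localised waves were predicted in [1] from complex singularities of a limiting profile, and established in [3] for a fourth order differential equation. We know of no published proof of a solitary wave on a stable uniform background in the sinusoidal or quartic lattice.

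Here we prove that the waves of [14] exist for all analytic double well potentials when the coupling is strong. The obstacle is that the construction needs a nonzero wake, whereas the wake of a wide dislocation is too small for perturbation theory to detect. We do not compute it. We show instead that if it vanished at infinitely many velocities, then radiationless kinks could be continued analytically up to the speed of sound, where an integral identity forbids them.

Several tools are borrowed. The reduction to four dimensions is a global centre manifold argument in the manner of [16, 9, 6]. Rotation near a saddle-centre as a source of homoclinic orbits appears in [11], and homoclinic orbits accumulating on a connection from an equilibrium to a periodic orbit appear, for example, in [4].

Section 1 describes the model and Section 2 states the results. Section 3 relates them to continuum approximations, and Section 4 contains remarks. The proofs are in the appendices.

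## 1 Lattice Model

In the dimensionless variables of [14], the displacement $u_j(t)$ of particle $j\in\mathbb Z$ obeys
$$\ddot u_j-(u_{j+1}-2u_j+u_{j-1})+\chi^2[w'(u_j)-\sigma]=0. \tag{1}$$
Here $\sigma$ is the external force, and small $\chi>0$ means strong coupling. We assume that $w$ is $C^3$ near $[-1,1]$ and that
$$w(\pm1)=w'(\pm1)=0,\qquad w''(\pm1)>0,\qquad w>0\ \text{ on }(-1,1). \tag{2}$$
No symmetry is required. Examples are $w=\pi^{-2}(1+\cos\pi u)$ and $w=\frac18(u^2-1)^2$. A particle is in the first phase if $u_j<0$ and in the second if $u_j>0$.

Fix a small $\delta_0>0$ such that $w''>0$ on $|u\mp1|\le\delta_0$. When $w$ is analytic, take it to be so near $[-1-\delta_0,1+\delta_0]$. Outside this interval, replace $w$ by its second order Taylor polynomials at the endpoints. Then $w''$ is bounded and Lipschitz, and $w(u)\ge c(|u|-1)^2$. All the waves below take values inside the interval, so they solve the original equation.

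Put $W(u)=w(u)-\sigma u$. For small $|\sigma|$, let $u_\pm=u_\pm(\sigma)$ be the local minima of $W$ near $\pm1$.

## 2 Solitary Waves in the Lattice Model

With $u_j(t)=u(z)$ and $z=j-vt$, equation (1) becomes
$$\mathcal Lu+\chi^2[w'(u)-\sigma]=0,\qquad \mathcal Lu=v^2u''-u(z+1)+2u(z)-u(z-1). \tag{3}$$
The symbol of $\mathcal L$ is $\Lambda(\xi)=4\sin^2(\xi/2)-v^2\xi^2$. Let
$$v_*=\max_{\xi\ge2\pi}\frac{2|\sin(\xi/2)|}{\xi}=0.2172\ldots$$
This is the limit as $\chi\to0$ of the resonance velocity $v_c^1$ of [14]. For $v_*<v<1$, the symbol has exactly one positive zero $k=k(v)$, which is simple and less than $2\pi$. Our small parameter compares the resonant wavelength with the width of a dislocation:
$$\epsilon=\frac{\chi}{k\sqrt{1-v^2}}. \tag{4}$$
It is comparable to $\chi/(1-v^2)$.

Fix $v_1\in(v_*,1)$. Constants $c,C>0$ depend only on $w$ and $v_1$, unless a subscript indicates otherwise.

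**Theorem 1.** *Let $w$ be real analytic and satisfy (2). There is $\epsilon_0>0$ with the following property. For each $\chi>0$, and all but finitely many $v\in[v_1,1)$ with $\epsilon\le\epsilon_0$, there are numbers $\sigma_\infty>0$, $\ell>0$ and $n_0$ such that, for every integer $n\ge n_0$, equation (3) has an even solution $U_n$ with a force $\sigma_n>0$, and:*

1. *$U_n(z)\to u_-(\sigma_n)$ exponentially as $|z|\to\infty$.*
2. *For some $z_n>0$, $U_n>0$ on $|z|<z_n$ and $U_n<0$ on $|z|>z_n$.*
3. *$U_n$ has exactly $n$ local maxima in $|z|\le z_n-\ell$.*
4. *The width and the force satisfy*
$$\Big|\frac{kz_n}{n\pi}-1\Big|\le C\epsilon,\qquad |\sigma_n-\sigma_\infty|\le Ce^{-c\epsilon n}.$$
5. *$U_n(\cdot-z_n)$ converges locally uniformly to a type 1 wave with force $\sigma_\infty$. This wave tends to $u_-(\sigma_\infty)$ at $-\infty$ and oscillates without decay in the second phase at $+\infty$.*

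For fixed small $\chi$, the theorem covers velocities from $v_1$ up to $1-O(\chi)$. Property 4 is the nonlinear counterpart of the rule $z_0=n\pi/k_0$ in [14]. It also shows that the force-velocity relations of the solitary waves converge to the kinetic relation $\sigma_\infty(v)$ of one dislocation.

By a *radiationless kink* we mean a solution of (3) with $\sigma=0$ and $u(\pm\infty)=\pm1$. Theorem 1 follows at once from the next two results, since $\chi\le2\pi\epsilon$.

**Theorem 2.** *Let $w$ be $C^3$ and satisfy (2). There is $\epsilon_0>0$ such that, whenever $v\in[v_1,1)$ and $\epsilon\le\epsilon_0$, either there is a radiationless kink with velocity $v$, or there are solitary waves with properties 1–5.*

**Theorem 3.** *Let $w$ be real analytic and satisfy (2). For every sufficiently small $\chi>0$, only finitely many $v\in[v_1,1]$ admit a radiationless kink.*

Theorem 2 is proved in Appendix B and Theorem 3 in Appendix C.

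## 3 Continuum and Quasicontinuum Approximations

The classical continuum approximation of (3) is $(1-v^2)u''=\chi^2[w'(u)-\sigma]$. It has no resonance, and it has a solitary wave for every small $\sigma>0$. The second gradient approximation, Model 1 of [14], adds the term $u''''/12$ and restores one resonance.

Appendix A shows that, for small $\chi$, the lattice equation is exactly equivalent to an equation of the latter kind:
$$y''''+k^2y''=\alpha\chi^2f,\qquad f=w'(u)-\sigma,\qquad u=y-\gamma y''-\chi^2r(X,\sigma). \tag{5}$$
Here $X=(y,y',y'',y''')$, the coefficients $\alpha,\gamma$ are positive, and $r$ is Lipschitz. The equivalence holds up to and including $v=1$.

For small $\epsilon$, equation (5) couples the continuum model to a fast oscillator. We follow the solution that leaves $u_-$, and vary $\sigma$. At one value $\sigma_\infty$ it stays in the second well forever. If $\sigma_\infty>0$, conservation of energy keeps the oscillator excited there. By tuning $\sigma$ we can then make the slow and fast velocities vanish together after any large number of half turns. Reflection at that point gives a solitary wave.

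Model 1 is the case $k^2=12(1-v^2)$, $\alpha=12$, $\gamma=0$, $r=0$ of (5). Appendix B does not use $\gamma>0$, so Theorem 2 holds for that model too.

## 4 Some Remarks

(1) The interpretation of these waves as a coherent emitter and absorber is given in [14], where it is credited to Truskinovsky. Equation (B3) below is the corresponding energy balance. It shows that the bumps have amplitude of order $\epsilon\sqrt{\sigma_\infty}$.

(2) The theorem concerns wide pairs under small forces. Indeed $\sigma_\infty\to0$ as $\epsilon\to0$, and we give no bound on $n_0$ or on the number of exceptional velocities. Bumps are counted away from the two dislocation cores.

(3) Analyticity is used only in the last step of Appendix C. For a $C^3$ potential the exceptional velocities form a closed set.

(4) We do not treat velocities $v\le v_*$, where several lattice waves are resonant, or coupling that is not strong. Nor do we decide stability. For the square well, instability was observed numerically in [14].

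## Appendix A. Reduction of the Lattice Model

In this appendix $v\in[v_1,1]$, with $k=0$ at $v=1$. We write $\hat f(\xi)=\int e^{-i\xi z}f(z)\,dz$.

**Claim 1:** There is $\eta\in(0,\frac14)$, independent of $v$, such that the only zeros of $\Lambda$ in $|\operatorname{Im}\xi|\le2\eta$ are $0,0,\pm k$, counted with multiplicity. In this strip
$$\frac1{\Lambda(\xi)}=\frac{\alpha(1+\gamma\xi^2)}{\xi^2(k^2-\xi^2)}+\hat R(\xi), \tag{A1}$$
where $c\le\alpha,\gamma\le C$, and $\alpha=k^2/(1-v^2)$ for $v<1$. The kernel $R$ is real and even. It has the form $c_0e^{-|z|}+R_1(z)$, with $|c_0|\le C$ and $|R_1|+|R_1'|+|R_1''|\le Ce^{-2\eta|z|}$.

**Proof:** The zeros in $|\operatorname{Im}\xi|\le1$ lie in a bounded set and depend continuously on $v$. Exactly four are real, so compactness of $[v_1,1]$ gives $\eta$.

For $v<1$, the principal parts of $1/\Lambda$ at these zeros add up to $a/\xi^2+b/(k^2-\xi^2)$, where
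$$a=\frac1{1-v^2},\qquad b=\frac1{v^2-\sin k/k}>0.$$
Thus $\alpha=ak^2$ and $\gamma=(b-a)/\alpha$. Since $v^2k^2=2-2\cos k$, the inequality $b>a$ is equivalent to $k^2+k\sin k+4\cos k-4>0$. This expression vanishes at $k=0$ and has derivative
$$(2+\cos k)\Big[k-\frac{3\sin k}{2+\cos k}\Big].$$
The bracket vanishes at $0$ and has derivative $(1-\cos k)^2/(2+\cos k)^2$. Hence $\gamma>0$. Taylor expansion gives $\alpha\to12$ and $\gamma\to1/30$ as $v\to1$, and these values give the principal part at $v=1$. The bounds on $\alpha,\gamma$ follow by continuity.

The remainder $\hat R$ is holomorphic in the strip, and is uniformly bounded by the maximum principle. Moreover,
$$\hat R=\frac{\alpha\gamma-v^{-2}}{1+\xi^2}+O(|\xi|^{-4})$$
uniformly at infinity. Shifting the inversion contour to $\operatorname{Im}\xi=\pm2\eta$ gives the statement about $R$. QED

Let $\mathcal B$ be the space of continuous functions with $\|u\|=\sup_z e^{-\eta|z|}|u(z)|<\infty$. Claim 1 gives
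$$\|(R*f)^{(j)}\|\le C\|f\|,\qquad j=0,1,2. \tag{A2}$$
Put $X_\pm=(u_\pm,0,0,0)$.

**Claim 2:** For small $\chi$ and $|\sigma|$, the solutions $u\in\mathcal B$ of (3) correspond one to one with the solutions of (5), where $r(X(z),\sigma)=(R*f)(z)$. The correspondence commutes with translation and reflection of $z$. The function $r$ has Lipschitz constant $C$ and vanishes at $X_\pm$, and
$$c|X(z)-X_\pm|\le\|u(z+\cdot)-u_\pm\|\le C|X(z)-X_\pm|. \tag{A3}$$
If $Y=X-X_-(\sigma)$ is held fixed, then $r$ and $f$ are Lipschitz in $\sigma$ with constant $C|Y|$.

**Proof:** First let $f\in\mathcal B$ be given. We show that the solutions $u\in\mathcal B$ of $\mathcal Lu=-\chi^2f$ are exactly the functions
$$u=y-\gamma y''-\chi^2R*f,\qquad y''''+k^2y''=\alpha\chi^2f.$$
Split $f$ into two parts supported on half-lines and transform them along $\operatorname{Im}\xi=\mp3\eta/2$. Then (A1) yields one solution of this form.

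Suppose next that $\mathcal Lu=0$, and let $\theta$ be a smooth step from $0$ to $1$. Then $g=\mathcal L(\theta u)$ has compact support, and $u$ is the difference of the inverse transforms of $\hat g/\Lambda$ along the same two lines. By the residue theorem, $u$ lies in the kernel of $\partial^4+k^2\partial^2$. Conversely, $\mathcal L$ annihilates this kernel, and $1-\gamma\partial^2$ maps it bijectively to itself. This proves the assertion and the uniqueness of $y$.

Now prescribe $X(0)=X_0$. Then
$$y=y_0+\alpha\chi^2\int_0^zK(z-t)f(t)\,dt,\qquad K(z)=\frac{kz-\sin kz}{k^3},$$
where $y_0$ is the element of the kernel with Cauchy data $X_0$, and $K=z^3/6$ if $k=0$. The function $K$ and its first three derivatives grow at most cubically, uniformly in $k$. So (3) becomes
$$u=y_0-\gamma y_0''+\chi^2\mathcal K[w'(u)-\sigma], \tag{A4}$$
with $\mathcal K$ linear and of norm at most $C$ on $\mathcal B$. For small $\chi$, the contraction principle gives a unique solution, Lipschitz in $(X_0,\sigma)$.

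Define $r(X_0,\sigma)=(R*f)(0)$. By translation invariance, $X(z)$ solves (5). Since (5) is globally Lipschitz, all its solutions arise in this way. Uniqueness also gives the statement about reflection.

Subtracting the constant solution from (A4) gives (A3), because $\|y_0-\gamma y_0''\|$ is uniformly equivalent to $|X_0|$. Finally, write (A4) for $\psi=u-u_-$. The nonlinearity becomes $\int_0^\psi w''(u_-+t)\,dt$, which is Lipschitz in $\sigma$ with constant $C|\psi|$. This gives the last statement. QED

In particular, if $y'$ and $y'''$ vanish at the same point, then $u$ is even about that point.

**Claim 3:** Along every solution, the quantity
$$\mathcal H=y'y'''+\frac{k^2}2y'^2-\frac{1+\gamma k^2}2y''^2-\frac\gamma2y'''^2-\alpha\chi^2\big[W(u)+\chi^2Q\big] \tag{A5}$$
is constant, where
$$Q(z)=-\int_0^\infty R'(t)\int_{z-t}^zf(\tau)f(\tau+t)\,d\tau\,dt.$$
Also $|Q|\le C|X-X_\pm|^2$ for either sign.

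**Proof:** Since $R'$ is odd, $Q'=f\,(R*f)'$. The derivative of the first four terms of $\mathcal H$ is
$$(y'-\gamma y''')(y''''+k^2y'')=\alpha\chi^2f\,[u'+\chi^2(R*f)'],$$
so $\mathcal H'=0$. In the inner integral, $|f(\tau)f(\tau+t)|\le e^{\eta t}\|f(z+\cdot)\|^2$. The bound follows from Claim 1 and (A3). QED

## Appendix B. Construction of the Solitary Waves

Let $v\in[v_1,1)$. Put $\beta=1+\gamma k^2$ and
$$q=y+\frac{y''}{k^2},\qquad p=-\frac{\beta y''}{k^2},\qquad s=\epsilon kz,\qquad Z=\frac p\epsilon+i\dot p,$$
where a dot now means $d/ds$. Then $u=q+p-\chi^2r$ and $\epsilon^2k^4=\alpha\chi^2$. The vector $X$ is linear in $\Phi=(q,\dot q,Z)$, with $|X|\le C(|q|+\epsilon|\dot q|+\epsilon|Z|)$. System (5) becomes
$$\ddot q=f,\qquad \dot Z=-\frac i\epsilon Z-i\beta f,\qquad f=w'(u)-\sigma,\qquad u=q+\epsilon\rho(\Phi,\sigma). \tag{B1}$$
Here $\rho=\operatorname{Re}Z-\chi^2r/\epsilon$ has Lipschitz constant $C$ and vanishes at $(u_\pm,0,0)$. On a solution that tends to $(u_-,0,0)$, Claim 3 reads
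$$\frac12\dot q^2-\frac{|Z|^2}{2\beta}=W(u)-W(u_-)+\chi^2Q. \tag{B2}$$
All limits $\epsilon\to0$ below are uniform in $v$.

**Claim 4:** For small $|\sigma|$ and $\epsilon$ there is a solution $\Phi_\sigma$ that tends exponentially to $(u_-,0,0)$ as $s\to-\infty$. On each half-line $s\le S$:

(a) $|\Phi_\sigma-\Phi_{\sigma'}|\le C_S|\sigma-\sigma'|$.

(b) As $\epsilon\to0$, $\Phi_\sigma\to(q^0_\sigma,\dot q^0_\sigma,0)$ uniformly in $s$ and $\sigma$. Here $q^0_\sigma$ is a solution of $\ddot q=w'(q)-\sigma$ that leaves $u_-$ to the right.

**Proof:** Let $\lambda_-^2=w''(-1)$, $\phi=q-u_-$ and $g=f-\lambda_-^2\phi$. Fix a small $\delta_1>0$ and solve, for $s\le0$,
$$\phi(s)=\delta_1e^{\lambda_-s}-\frac1{2\lambda_-}\int_{-\infty}^0e^{-\lambda_-|s-t|}g(t)\,dt,\qquad Z(s)=-i\beta\int_{-\infty}^se^{-i(s-t)/\epsilon}f(t)\,dt.$$
Use the norm $\sup e^{-\lambda_-s/2}(|\phi|+|\dot\phi|+\sqrt\epsilon|Z|)$ and the ball of radius $2(1+\lambda_-)\delta_1$. There $g$ has Lipschitz constant $O(\delta_1+|\sigma|+\sqrt\epsilon)$, and the second map has Lipschitz constant $O(\sqrt\epsilon)$. So the system is a contraction.

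By the last statement of Claim 2, the fixed point is Lipschitz in $\sigma$ in this norm. The second equation then bounds $Z$ and its difference quotients without the factor $\sqrt\epsilon$. Dropping the term $\epsilon\rho$ defines $q^0_\sigma$ and changes $(\phi,\dot\phi)$ by $O(\epsilon)$.

Gronwall's inequality extends these estimates to $[0,S]$, since the term $-iZ/\epsilon$ does not change the modulus of $Z$ or of a difference of two $Z$'s. Finally, $(\dot q^0_\sigma)^2=2[W(q^0_\sigma)-W(u_-)]$, so (B2) gives $Z\to0$. QED

Write $q_0=q^0_0$ for the continuum kink, which satisfies $\dot q_0=\sqrt{2w(q_0)}$. Near the second well put
$$\lambda^2=w''(1),\qquad x_{1,2}=q-u_+\pm\dot q/\lambda,\qquad |x|=\max(|x_1|,|x_2|).$$
Also put $D=W(u_-)-W(u_+)=2\sigma+O(\sigma^2)$. The symbol $\Delta$ denotes a difference between $\Phi_\sigma$ and $\Phi_{\sigma'}$ at the same $s$.

**Claim 5:** There is a small $\delta>0$ such that, for small $|\sigma|$ and $\epsilon$, the solution $\Phi_\sigma$ satisfies the following whenever $|x|\le\delta$:
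$$\big||Z|^2-2\beta D\big|\le C(|x|^2+\epsilon^2|\sigma|), \tag{B3}$$
$$\dot x_1=\lambda(x_1+e),\qquad\dot x_2=-\lambda(x_2+e),\qquad|e|\le\tfrac14|x|+C_1\epsilon\sqrt{|\sigma|}. \tag{B4}$$
If two of these solutions both have $|x|\le\delta$, then
$$|\Delta e|\le\tfrac14|\Delta x|+C_2(|\Delta\sigma|+\epsilon|\Delta Z|),\qquad\frac d{ds}|\Delta Z|\le C(|\Delta x|+|\Delta\sigma|+\epsilon|\Delta Z|). \tag{B5}$$

**Proof:** By (B2), Claim 3 and $W'(u_+)=0$,
$$\big||Z|^2-2\beta D\big|\le C(|x|^2+\epsilon^2|Z|^2).$$
Hence $|Z|^2\le C(|x|^2+|\sigma|)$, and (B3) follows. The equations in (B4) hold with $e=f/\lambda^2-(q-u_+)$.

In the square, $w''(u)=\lambda^2+O(\delta+|\sigma|+\epsilon)$. The bounds on $e$ and $\Delta e$ now follow from the mean value theorem, the identity $u=q+\epsilon\rho$ and the Lipschitz bound on $\rho$. The last inequality follows from $\frac d{ds}|\Delta Z|\le\beta|\Delta f|$. QED

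Let $m=4C_1\epsilon\sqrt{|\sigma|}$. Where $m\le|x|\le\delta$ and $x\ne0$, we have $|e|\le|x|/2$. Two rules follow in this region.

- If $|x_1|\ge|x_2|$, then $|x_1|$ grows exponentially and remains dominant until it reaches $\delta$.
- If $|x_2|\ge|x_1|$, then $|x_2|$ decreases at an exponential rate.

Consequently, for $m<\delta'\le\delta$, a solution inside the square $|x|<\delta'$ can reach its boundary only on a side $x_1=\pm\delta'$, with $|x_2|<\delta'$. It crosses that side transversally, and $\dot q=\lambda(x_1-x_2)/2$ is then nonzero with the sign of $x_1$. A solution that stays in $|x|\le\delta$ forever satisfies $\limsup|x|\le m$.

**Claim 6:** There are $S$ and $\sigma_1>0$ such that, for small $\epsilon$ and $|\sigma|\le\sigma_1$, we have $|x(S)|<\delta$. If $|\sigma|,|\sigma'|\le\sigma_1$ and both solutions satisfy $|x|\le\delta$ on $[S,T]$, then
$$|\sigma-\sigma'|\le Ce^{-\lambda(T-S)/2}.$$

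**Proof:** Consider the cone
$$|\Delta x_1|>\max\{|\Delta x_2|,\ 8C_2|\Delta\sigma|,\ \sqrt\epsilon|\Delta Z|\}.$$
On its closure, (B5) gives $|\Delta e|\le|\Delta x_1|/2$, so $|\Delta x_1|$ grows at exponential rate at least $\lambda/2$. The quantity $|\Delta x_2|$ decreases when it equals $|\Delta x_1|$, and $\sqrt\epsilon|\Delta Z|$ has derivative at most $C\sqrt\epsilon|\Delta x_1|$. Thus the cone is forward invariant. Since $|\Delta x_1(T)|\le2\delta$, it remains only to show that the difference lies in the cone at time $S$.

Take any sequence with $\epsilon,\sigma,\sigma'\to0$ and $\sigma\ne\sigma'$. By Claim 4 and (B1), a subsequence of $\Delta q/\Delta\sigma$ converges in $C^1_{\rm loc}$ to a solution of
$$\ddot\phi=w''(q_0)\phi-1,$$
with $|\phi|+|\dot\phi|\le C$ for $s\le0$. Multiplying by $\dot q_0$ and integrating from $-\infty$ gives
$$\dot\phi\,\dot q_0-\phi\,\ddot q_0=-(q_0+1).$$
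As $s\to\infty$, we have $q_0\to1$ and $\ddot q_0/\dot q_0\to-\lambda$. Integrating $\frac d{ds}(\phi/\dot q_0)=-(q_0+1)/\dot q_0^2$ and using l'Hôpital's rule, we obtain
$$\phi\,\dot q_0\to-1/\lambda,\qquad\dot\phi\,\dot q_0\to-1,$$
uniformly over all such $\phi$.

The limits of $\Delta x_{1,2}/\Delta\sigma$ are $\phi\pm\dot\phi/\lambda-\lambda^{-2}$. As $s\to\infty$, the first tends to $-\infty$ and the second is of smaller order. At each fixed $s$, Claim 4(a) gives $\sqrt\epsilon\,\Delta Z/\Delta\sigma\to0$.

We can therefore fix $S$ so that every such limit satisfies the cone inequalities strictly at $S$, and so that $q_0$ has $|x|<\delta/2$ for $s\ge S$. Since the sequence was arbitrary, the claim holds for small $\sigma_1$ and $\epsilon$. QED

**Claim 7:** For small $\epsilon$ there is exactly one $\sigma_\infty\in(-\sigma_1,\sigma_1)$ whose solution has $|x|<\delta$ for all $s\ge S$. Larger forces in this interval give exit through $x_1=-\delta$, and smaller forces give exit through $x_1=\delta$. Moreover, $\sigma_\infty\ge0$, and $\sigma_\infty\to0$ as $\epsilon\to0$. If $\sigma_\infty=0$, there is a radiationless kink.

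**Proof:** Decrease $\sigma_1$ so that $\dot q^0_\sigma(S)>0$ for $|\sigma|\le\sigma_1$. The continuum solution obeys (B4) with $\epsilon=0$. If it stayed in the square, it would tend to $u_+$, and its energy relation would force $D=0$. So it exits when $\sigma\ne0$.

For $\sigma>0$, the energy relation prevents $q$ from reaching $u_+$. Then $x_1+x_2<0$, and the exit is through $x_1=-\delta$. For $\sigma<0$, it prevents $\dot q$ from vanishing in the square. Then $x_1>x_2$, and the exit is through $x_1=\delta$. By transversality and Claim 4(b), these exits persist at $\sigma=\pm\sigma_1$ for small $\epsilon$.

The two sets of forces giving the two exits are relatively open, disjoint and nonempty. Some force therefore gives no exit, and it is unique by Claim 6. Connectedness determines the exit on each side of it. Since $\sigma_1$ may be replaced by any smaller positive number, $\sigma_\infty\to0$.

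For $\sigma=\sigma_\infty$ we have $\limsup|x|\le m$. Then (B3) gives
$$0\le\limsup|Z|^2\le2\beta D+C\epsilon^2|\sigma_\infty|,$$
which excludes $\sigma_\infty<0$. If $\sigma_\infty=0$, then $x\to0$ and $Z\to0$, so $u\to1$. QED

**Claim 8:** If $\epsilon$ is small and $\sigma_\infty>0$, there are solitary waves with properties 1–5.

**Proof:** Put $\delta'=\sqrt{\epsilon\sigma_\infty}$ and consider $|\sigma-\sigma_\infty|\le\sigma_\infty/2$. Then $m<\delta'<\delta$. In the small square $|x|\le\delta'$, (B3) gives $c\sigma_\infty\le|Z|^2\le C\sigma_\infty$. With (A3), this yields
$$|x|+\|f(z+\cdot)\|\le C\sqrt\epsilon\,|Z|.$$
Write $Z=|Z|e^{-i\vartheta}$. From (B1), (A2) and $u=q+p-\chi^2R*f$, we obtain in the small square
$$\dot\vartheta=\epsilon^{-1}+O(\sqrt\epsilon), \tag{B6}$$
$$u'=-\epsilon k|Z|\big(\sin\vartheta+O(\sqrt\epsilon)\big),\qquad u''=-\epsilon k^2|Z|\big(\cos\vartheta+O(\sqrt\epsilon)\big). \tag{B7}$$
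Here we used $\chi^2\le\epsilon^2k^2$.

*Choice of the force.* Choose $S_1>S$ and a branch of $\vartheta$ such that the solution for $\sigma_\infty$ has $|x|<\delta'$ for $s\ge S_1$ and $\vartheta(S_1)=\pi/2$. Let $I$ be a closed interval centred at $\sigma_\infty$, so short that for every $\sigma\in I$,
$$|x|<\delta\ \text{ on }[S,S_1],\qquad|x(S_1)|<\delta',\qquad|\vartheta(S_1)-\pi/2|<\pi/4.$$
Let $\tau_n(\sigma)$ be the first time after $S_1$ at which either $\vartheta=(n+1)\pi$ or $|x|=\delta'$. Both events are transversal, so $\tau_n$ is finite and continuous on $I$.

By Claim 7, the solutions at the two endpoints of $I$ leave the small square in finite time, through opposite sides. For large $n$ they do so before $\vartheta$ reaches $(n+1)\pi$. The continuous function $\sigma\mapsto\dot q(\tau_n(\sigma))$ therefore changes sign on $I$. Let $\sigma_n$ be a zero, and write $\tau_n=\tau_n(\sigma_n)$.

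Since $\dot q\ne0$ at an exit, we must have $\vartheta(\tau_n)=(n+1)\pi$. Thus $\dot p=\dot q=0$ at $\tau_n$, which means $y'=y'''=0$. The solution is even about this point, and
$$U_n(z)=u\big(z+\tau_n/(\epsilon k)\big)$$
has property 1.

*Sign of the profile.* On $s\le S$, Claim 4 and (A2) show that $u$ and
$$\dot u=\dot q+\operatorname{Im}Z-\frac{\chi^2}{\epsilon k}(R*f)'$$
converge uniformly to $q_0$ and $\dot q_0$ as $\epsilon,\sigma\to0$. So $u$ has exactly one zero $s_0(\sigma)$ there, which is simple and continuous in $\sigma$. On $[S,\tau_n]$, $u$ is close to $1$. This proves property 2 with $z_n=(\tau_n-s_0(\sigma_n))/(\epsilon k)$. It also shows that $|U_n|<1+\delta_0$.

*Width and force.* By (B6),
$$\tau_n-S_1=\epsilon\,(n\pi+O(1))\,\big(1+O(\epsilon^{3/2})\big).$$
This gives the estimate for $z_n$ when $n$ is large. Claim 6, applied to $\sigma_n$ and $\sigma_\infty$ with $T=\tau_n$, gives the estimate for $\sigma_n$. Property 5 follows from Claim 4(a), (B7) and the lower bound on $|Z|$.

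*Number of bumps.* By symmetry, the solution stays in the small square on $[S_1,2\tau_n-S_1]$. There $\vartheta$ increases from within $\pi/4$ of $\pi/2$ to within $\pi/4$ of $2(n+1)\pi-\pi/2$. By (B7), there is exactly one local maximum near each of the phases $2\pi,4\pi,\ldots,2n\pi$, and there are no others.

Put $\ell=(S_1-s_0(\sigma_\infty))/(\epsilon k)$. The left end of the interval $|z|\le z_n-\ell$ corresponds to a value of $s$ that tends to $S_1$. Near $S_1$ we have $u'\ne0$, so property 3 holds for large $n$. QED

Claims 7 and 8 prove Theorem 2.

## Appendix C. Radiationless Kinks

Here $\sigma=0$, $v\in[v_1,1]$ and $\chi$ is small. The word kink means radiationless kink.

**Claim 9:** Every kink satisfies $|u|\le1+\delta_0/2$ and, after a translation,
$$|u(z)-\operatorname{sgn}z|\le C_\chi e^{-\mu_0|z|}, \tag{C1}$$
where $\mu_0=c\chi^2$. The constants do not depend on $v$.

**Proof:** By (A3), $X\to X_\pm$ as $z\to\pm\infty$. Hence $\mathcal H=0$, that is,
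$$y'\Big(y'''+\frac{k^2}2y'\Big)=\frac{1+\gamma k^2}2y''^2+\frac\gamma2y'''^2+\alpha\chi^2w(u)+\alpha\chi^4Q.$$
Let $d=\min_\pm|X-X_\pm|$, which is positive by uniqueness for (5). We have $|Q|\le Cd^2$ and $|u-y|\le C(|y''|+\chi^2d)$. Since $w(u)\ge c(|u|-1)^2$, the second estimate gives
$$d^2\le C\big(y'^2+y''^2+y'''^2+w(u)\big).$$
Using $\gamma\ge c$ and $|y'|\le d$, we obtain $c\chi^2d^2\le C(|y'|d+\chi^4d^2)$. Thus
$$|y'|\ge c\chi^2d. \tag{C2}$$

So $y$ increases from $-1$ to $1$. Translate so that $y(0)=0$. Since $d\ge1-|y|$, (C2) gives $1-|y|\le e^{-\mu_0|z|}$. Integrating (C2) over a unit interval bounds the integral of $d$ by $C_\chi e^{-\mu_0|z|}$. The vector field is Lipschitz and vanishes at $X_\pm$, so $d$ varies by at most a fixed factor on that interval. This proves (C1).

On $[z,z+1]$, the function $y$ differs by $O(\chi^2d(z))$ from the solution of $y''''+k^2y''=0$ with the same data at $z$. The supremum of the modulus of that solution is at least $c|X(z)|$. As $|y|\le1$, it follows that $|X|\le C$.

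If now $\chi\to0$, any sequence of translates of the functions $y$ has a subsequence converging in $C^3_{\rm loc}$. The limit is a bounded monotone solution of $y''''+k^2y''=0$, hence a constant. Therefore $\sup|y''|\to0$ and $\sup|u-y|\to0$, uniformly over all kinks. QED

**Claim 10:** There is no kink with $v=1$.

**Proof:** By (C1) and (3), $u''$ and $u'$ decay exponentially. Multiplying (3) by $u'$ and integrating gives
$$\frac{v^2}2u'(z)^2+\chi^2w(u(z))=\iint_{t_1<z<t_2<t_1+1}u'(t_1)u'(t_2)\,dt_1\,dt_2.$$
The integral of the right side over $z\in\mathbb R$ is
$$\int_0^1h\int u'(t)u'(t+h)\,dt\,dh\le\frac12\int u'^2.$$
Hence $0<2\chi^2\int w(u)\le(1-v^2)\int u'^2$. QED

Fix $\chi$ and a kink $u_0$ with velocity $v_0$. By Rouché's theorem, each of the symbols $\Lambda+\chi^2w''(\pm1)$ has four zeros in $|\operatorname{Im}\xi|\le2\eta$. Each symbol is even and positive at $0$, and is negative at $2i\eta$ and for large real $\xi$. Its zeros are therefore simple, and consist of a real pair and a pair $i\nu_\pm,-i\nu_\pm$ with $0<\nu_\pm<2\eta$.

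Choose $0<\mu<\min(\mu_0,\nu_+,\nu_-)$. Let $L^2_\mu$ and $H^2_\mu$ be the spaces of functions $\phi$ with $\phi\cosh\mu z$ in $L^2$ and $H^2$ respectively.

**Claim 11:** The operator $\mathcal T=\mathcal L+\chi^2w''(u_0)$, from $H^2_\mu$ to $L^2_\mu$, has closed range. Its kernel is spanned by $u_0'$.

**Proof:** The operators $\mathcal T_\pm=\mathcal L+\chi^2w''(\pm1)$ are isomorphisms from $H^2$ to $L^2$ with weights $e^{\pm\mu z}$, because their symbols do not vanish on $\operatorname{Im}\xi=\pm\mu$. Apply this to $\theta\phi$ and $(1-\theta)\phi$, with $\theta$ a smooth step. The commutators with $\theta$ are compact, and so are the multiplications by coefficients that vanish at infinity. Thus
$$\|\phi\|_{H^2_\mu}\le C_{u_0}\big(\|\mathcal T\phi\|_{L^2_\mu}+\|\mathcal C\phi\|\big)$$
with $\mathcal C$ compact, and the range is closed.

If $\mathcal T\phi=0$, then
$$\hat\phi=\frac{\hat g}{\Lambda+\chi^2w''(1)},\qquad g=\chi^2\big[w''(1)-w''(u_0)\big]\phi.$$
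By (C1), if $e^{\nu z}\phi\in L^2$ for some $\nu\ge\mu$, then $e^{(\nu+\mu_0)z}g\in L^2$. The Paley–Wiener theorem transfers this improved decay to $\phi$ as long as no pole is crossed. After finitely many steps, $\hat g$ is holomorphic near $i\nu_+$. So $\phi\mapsto\hat g(i\nu_+)$ is a linear functional on the kernel.

If this functional vanishes, the pole is removable, and the iteration continues until $e^{2\eta z}\phi\in L^2$. Since $|\Lambda|\ge c$ on $\operatorname{Im}\xi=2\eta$, the equation $\mathcal L\phi=-\chi^2w''(u_0)\phi$ gives
$$\|e^{2\eta z}\phi\|_{L^2}\le C\chi^2\|e^{2\eta z}\phi\|_{L^2}.$$
Hence $\phi=0$. The kernel thus has dimension at most one, and it contains $u_0'$. QED

**Proof of Theorem 3:** Let $E\subset[v_1,1]$ be the set of velocities of kinks. Suppose that $v^{(j)}\in E$ and $v^{(j)}\to v_0$. By Claim 9 and (3), a subsequence of the corresponding kinks $u^{(j)}$, normalised as in (C1), converges locally uniformly to a kink $u_0$ with velocity $v_0$. So $E$ is closed. The uniform bound (C1) and equation (3) also give $u^{(j)}-u_0\to0$ in $H^2_\mu$.

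Suppose further that $v^{(j)}\ne v_0$ for all $j$. Choose $z_*$ with $u_0'(z_*)\ne0$. After translations tending to zero, we may assume that $u^{(j)}(z_*)=u_0(z_*)$. On the subspace $\{\phi\in H^2_\mu:\phi(z_*)=0\}$ define
$$G(v,\phi)=\mathcal L(u_0+\phi)+\chi^2w'(u_0+\phi)\in L^2_\mu,$$
where $\mathcal L$ is taken at velocity $v$. This map is analytic near $(v_0,0)$. Indeed, $\mathcal L$ is polynomial in $v$, the space $H^2_\mu$ embeds in $L^\infty$, and $w$ is analytic near the closure of the range of $u_0$.

By Claim 11, $D_\phi G(v_0,0)$ is injective with closed range. Let $\Pi$ be the orthogonal projection onto this range. The analytic implicit function theorem gives a unique small solution $\phi(v)$ of $\Pi G=0$ for $v$ near $v_0$.

By uniqueness, $u^{(j)}=u_0+\phi(v^{(j)})$ for large $j$. The analytic function $v\mapsto G(v,\phi(v))$ therefore vanishes at the points $v^{(j)}$, and hence identically. So every velocity near $v_0$ admits a kink.

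The set of accumulation points of $E$ is thus both open and closed in $[v_1,1]$. It does not contain $1$, by Claim 10 and the closedness of $E$. It is therefore empty, and $E$ is finite. QED
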